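\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\symm}{\mathbb{R}^{d\times d}_{\mathrm{sym}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Two-phase flows of shear-thickening fluids with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two immiscible incompressible fluids separated by a sharp interface with surface tension. For nonlinear viscous laws in three dimensions, global solutions have been available only in a measure-valued sense. We construct global large-data varifold solutions whose viscous stress is the prescribed function of the symmetric gradient. The result holds in every dimension $d\ge2$, provided that each fluid is either Newtonian or has a monotone stress of $(s-1)$-growth with $\inf s>d$. The two fluids may have different densities and different exponents, and the exponents may be discontinuous in time. We also show that a fluid of the second kind fills an open set which the varifold does not enter.
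\end{abstract}

\maketitle

\section{Introduction}

\noindent The subject of this paper is the free boundary problem
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\rho_\pm\big(\p_tu+\DIV(u\otimes u)\big)+\nabla\pi=\DIV S_\pm(t,x,Du)+\rho_\pm f&&\text{in }\Omega^\pm(t),\\
&\DIV u=0&&\text{in }\Omega^\pm(t),\\
&[u]=0,\qquad [S-\pi I]\,n=\sigma Hn,\qquad v_\Gamma=u\cdot n&&\text{on }\Gamma(t)
\end{aligned}\right.
\end{equation}
for two immiscible fluids that fill a bounded domain $\Omega\subset\R^d$. They occupy the regions $\Omega^\pm(t)$ and have constant densities $\rho_\pm$ and viscous stresses $S_\pm$. The unknowns are the velocity $u$, the pressure $\pi$ and the interface $\Gamma(t)$. We write $Du$ for the symmetric gradient, $n$ for the outer normal of $\Omega^+(t)$, $H=\DIV_\Gamma n$ for the mean curvature, $v_\Gamma$ for the normal velocity and $[\,\cdot\,]$ for the jump in the direction of $n$. The constant $\sigma>0$ is the surface tension and $f$ is a body force. The velocity vanishes on $\p\Omega$, and $u$ and $\Omega^+$ are prescribed at $t=0$. The model law is
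\begin{equation}\label{model}
S_\pm(t,x,Du)=\big(\nu_0^\pm+\nu_1^\pm|Du|^{s_\pm(t,x)-2}\big)Du .
\end{equation}

\noindent Strong solutions of \eqref{sys} are known for short times or small data, see for instance \cite{PS,HS}. Without surface tension, global weak solutions were constructed in \cite{NP,Abels}. For $\sigma>0$ the energy bounds the area of the interface, but area can be lost in a weak limit. The interface is therefore described by a varifold. For Newtonian fluids of equal densities, global varifold solutions were obtained by Abels \cite{Abels}. Fischer and Hensel \cite{FH} proved a weak--strong uniqueness principle for Newtonian varifold solutions.

For nonlinear stresses there is a second difficulty. The capillary force is the divergence of a measure, so the velocity is not an admissible test function, and the usual monotonicity argument does not identify the limit of $S_\pm(Du_n)$. Plotnikov \cite{Plot} treated the planar problem for two fluids with a common power-law index larger than $2$. For $d=2,3$ and a common constant index larger than $\frac{2d}{d+2}$, Abels \cite{Abels} constructed \emph{measure-valued} varifold solutions, in which the viscous stress is an average with respect to a Young measure; see also the survey \cite{AG}. To our knowledge, it has remained open whether the Young measure can be removed for a power-law fluid in three dimensions. It has been removed for modified models, in which the interface is diffuse \cite{ADT} or a curvature term is added to its velocity \cite{LST}.\\

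\noindent We solve this problem when each fluid is either Newtonian or has a growth exponent larger than $d$. The two exponents need not be related, so the growth of the stress may jump across the unknown interface. The densities are arbitrary positive constants. The case of a shear-thickening fluid next to a Newtonian one appears to be new even in the plane.\\

\noindent Our starting point is the method of Bul\'{\i}\v{c}ek, Gwiazda, Skrzeczkowski and Wo\'znicki \cite{BGSW}, developed for one fluid with an exponent that is discontinuous in time. They mollify in space only and let the equation supply the time regularity. This gives a \emph{local} energy equality, both for the approximations and for their weak limit, and the stress is identified by comparing the two. We also borrow their device of working on balls where the exponent oscillates little. What matters for \eqref{sys} is that the comparison uses the equation only near one point. It is therefore unaffected by a force, however singular, that acts elsewhere. A similar use of locality appears in \cite{FHN} for rigid bodies in a fluid. In \cite{BGSW,FHN} the localization relies on the harmonic pressure of Wolf \cite{Wolf}. We use instead a negative Sobolev norm of the localized vorticity, which avoids the pressure. Solenoidal test functions are also built from the curl in \cite{BDS}.

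The new task is to show that there is room for a local argument: almost every point of a phase must have a neighbourhood that the approximate interfaces avoid. In the plane one can use that connected curves of bounded length accumulate only on a set of finite length, cf.\ \cite{Plot,Abels}. For $d\ge3$ the area bound gives nothing of this kind, since a surface of bounded area can send thin tentacles everywhere. We use the dissipation instead. Consider the largest ball that is centred at a moving particle and is contained in its phase. The logarithm of its radius changes at a rate bounded by an average of $|Du|$ over that same ball. A maximal function estimate then shows that most particles stay away from the interface, whatever the other fluid does. This is a one-phase version, with the symmetric gradient, of the flow estimates of Crippa and De Lellis \cite{CDL} and of Caravenna and Crippa \cite{CC}.

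Two questions stay open. We do not treat nonlinear stresses with exponents $s\le d$, see Remark~\ref{rem:sharp}. We also do not show that the varifold is the one induced by the reduced boundary of the phase. This is unknown for Newtonian fluids as well.\\

\noindent Section~\ref{sec:2} lists the hypotheses and states the main theorem. In Section~\ref{sec:3} we show that a shear-thickening phase stays open, and in Section~\ref{sec:4} we derive the local energy equality. Section~\ref{sec:5} provides approximate solutions, and Section~\ref{sec:6} contains the passage to the limit. The standard facts that we use are collected in the Appendix.

\section{Preliminaries and the main result}\label{sec:2}

\noindent Throughout, $d\ge2$, $T>0$, $\Omega\subset\R^d$ is a bounded Lipschitz domain and $\Omega_t=(0,t)\times\Omega$. The unit sphere of $\R^d$ is denoted by $\Sp$. For a vector field $v$ and a matrix field $M$ we put
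$$
(\nabla v)_{ij}=\p_jv_i,\quad Dv=\tfrac12(\nabla v+\nabla v^{\intercal}),\quad\curl v=\nabla v-\nabla v^{\intercal},\quad(\DIV M)_i=\sum_j\p_jM_{ij}.
$$
Let $\mathcal V$ be the space of divergence-free fields in $C_c^\infty(\Omega)$, and let $X_k$ be its closure in $H^k(\R^d)$. Thus the elements of $X_k$ vanish outside $\Omega$, and $X_0$ is the usual space of solenoidal $L^2$ fields. For $Q\subset\Omega_T$ we write $Q(t)=\{x:(t,x)\in Q\}$. For an open set $U\subset\R^d$ we write
$$
U^{[r]}=\{x\in U:\dist(x,\p U)<r\}.
$$
If $U$ is bounded, then $|U^{[r]}|\to0$ as $r\to0$. A prime on an exponent denotes its H\"older conjugate. The spaces $L^{s(t,x)}$ are recalled in Lemma~\ref{lem:var}.

An \emph{oriented varifold} is a finite nonnegative Radon measure $V$ on $\Omega\times\Sp$. Its mass is $\|V\|=V(\Omega\times\Sp)$, and its first variation is
$$
\delta V(\phi)=\int_{\Omega\times\Sp}(I-n\otimes n):\nabla\phi(x)\diff V(x,n).
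$$

\subsection*{Assumptions on data}
\begin{Ass}\label{ass:data}
The constants $\rho_+,\rho_-,\sigma$ are positive, $f\in L^1(0,T;L^2(\Omega))$ and $u_0\in X_0$. The set $\Omega_0^+\subset\Omega$ is open, $|\p\Omega_0^+|=0$, and $\chi_0:=\one_{\Omega_0^+}\in BV(\Omega)$. We put $\Omega_0^-=\Omega\setminus\overline{\Omega_0^+}$.
\end{Ass}

\subsection*{Assumptions on the stress tensors}
\begin{Ass}\label{ass:stress}
There are numbers $d<p\le\bar p<\infty$ such that each fluid $i\in\{+,-\}$ is of one of the following two types.

\emph{Type} (N): $S_i(t,x,\xi)=2\nu_i\xi$ with $\nu_i>0$. In this case we set $s_i\equiv2$.

\emph{Type} (T): $S_i:\Omega_T\times\symm\to\symm$ is a Carath\'eodory function. There are a measurable exponent $s_i:\Omega_T\to[p,\bar p]$, constants $c,C>0$ and a nonnegative $h\in L^1(\Omega_T)$ such that:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} (continuity in space) for a.e.\ $t$ and all $x,z\in\Omega$ with $0<|x-z|<\frac12$,
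$$
|s_i(t,x)-s_i(t,z)|\le\frac{C}{|\log|x-z||};
$$
\item\label{T2} (coercivity and growth) for a.e.\ $(t,x)$ and all $\xi$,
$$
c\,S_i(t,x,\xi):\xi\ge|\xi|^{s_i(t,x)}+|S_i(t,x,\xi)|^{s_i'(t,x)}-h(t,x);
$$
\item\label{T3} (monotonicity) for a.e.\ $(t,x)$ and all $\xi_1,\xi_2$,
$$
(S_i(t,x,\xi_1)-S_i(t,x,\xi_2)):(\xi_1-\xi_2)\ge0.
$$
\end{enumerate}
\end{Ass}

\noindent Apart from the lower bound on the exponent, type (T) is essentially the class of \cite{BGSW}. It contains \eqref{model} with $\nu_0^\pm\ge0$, $\nu_1^\pm>0$ and $s_\pm$ as above. It also contains monotone laws that are Newtonian or shear-thinning at moderate shear rates and thicken only at high ones. A fluid of type (N) satisfies \ref{T2} and \ref{T3} too, and we take $c$ and $h$ common to both fluids. By Young's inequality, \ref{T2} implies
\begin{equation}\label{growth}
|S_i(t,x,\xi)|^{s_i'(t,x)}\le C\big(|\xi|^{s_i(t,x)}+h(t,x)\big).
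\end{equation}

From now on we omit the arguments $(t,x)$ of $S_i$. Given $\chi:\Omega_T\to\{0,1\}$, we write $\chi^+=\chi$, $\chi^-=1-\chi$ and
$$
\rho=\sum_{i=\pm}\chi^i\rho_i,\qquad S(\chi,\xi)=\sum_{i=\pm}\chi^iS_i(\xi),\qquad s_\chi=\sum_{i=\pm}\chi^is_i .
$$
The density corresponding to $\chi_0$ is $\rho_0$, and the initial energy is
$$
E_0=\frac12\int_\Omega\rho_0|u_0|^2\diff x+\sigma|\nabla\chi_0|(\Omega).
$$

\subsection*{Main result}
The following notion is that of \cite{Abels}, with two densities and with no Young measure.

\begin{Def}\label{def:sol}
A triple $(u,\chi,V)$ is a varifold solution of \eqref{sys} if the following conditions hold.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} We have $u\in L^\infty(0,T;X_0)\cap L^2(0,T;X_1)$,
$$
\chi\in C([0,T];L^1(\Omega))\cap L^\infty(0,T;BV(\Omega;\{0,1\}))
$$
and $|Du|^{s_\chi}\in L^1(\Omega_T)$. Moreover, $V=(V_t)$ is a weakly$^*$ measurable family of oriented varifolds with essentially bounded mass.
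\item\label{D2} For all $\varphi\in C^1_c([0,T)\times\R^d)$,
$$
\int_{\Omega_T}\chi\,(\p_t\varphi+u\cdot\nabla\varphi)\diff x\diff t+\int_\Omega\chi_0\,\varphi(0,x)\diff x=0.
$$
\item\label{D3} For all divergence-free $\phi\in C_c^\infty([0,T)\times\Omega)$,
\begin{multline}\label{mom}
\int_{\Omega_T}-\rho u\cdot\p_t\phi+\big(S(\chi,Du)-\rho u\otimes u\big):D\phi\diff x\diff t+\sigma\int_0^T\delta V_t(\phi)\diff t\\
=\int_{\Omega_T}\rho f\cdot\phi\diff x\diff t+\int_\Omega\rho_0u_0\cdot\phi(0,x)\diff x.
\end{multline}
\item\label{D4} For a.e.\ $t$ and all vector fields $\phi\in C^1_c(\Omega)$,
$$
\int_{\Omega\times\Sp}\phi(x)\cdot n\diff V_t(x,n)=\int_\Omega\chi(t,x)\DIV\phi\diff x.
$$
\item\label{D5} For a.e.\ $t$,
\begin{multline}\label{energy}
\frac12\int_\Omega\rho|u|^2(t,x)\diff x+\sigma\|V_t\|+\int_{\Omega_t}S(\chi,Du):Du\diff x\diff\tau\\
\le E_0+\int_{\Omega_t}\rho f\cdot u\diff x\diff\tau.
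\end{multline}
\end{enumerate}
\end{Def}

\begin{thm}\label{thm:main}
Under Assumptions~\ref{ass:data} and~\ref{ass:stress}, problem \eqref{sys} has a varifold solution. It can be chosen so that for each fluid $i$ of type {\rm(T)} there is an open set $Q_i\subset\Omega_T$ with the following properties:
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} $\chi^i(t,\cdot)=\one_{Q_i(t)}$ a.e.\ in $\Omega$, for every $t\in(0,T)$;
\item\label{I2} $V_t(Q_i(t)\times\Sp)=0$ for a.e.\ $t$;
\item\label{I3} for all $t\in(0,T)$ and $r\in(0,\frac12)$, with $C$ depending only on the data,
$$
\big|Q_i(t)^{[r]}\big|\le\big|(\Omega_0^i)^{[\sqrt r]}\big|+C|\log r|^{-p}.
$$
\end{enumerate}
\end{thm}

\noindent Definition~\ref{def:sol} alone allows the varifold to spread over the bulk and to act there as an extra stress. Properties \ref{I1} and \ref{I2} exclude this in a fluid of type (T): the first equation of \eqref{sys} holds in $Q_i$ in the sense of distributions, for some pressure. If both fluids are of type (T), then $V$ is carried by a relatively closed subset of $\Omega_T$ whose time sections all have Lebesgue measure zero.

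\section{Transport of an open phase}\label{sec:3}

\noindent Let $u\in L^1(0,T;C^1(\R^d))$ be divergence-free and vanish outside $\Omega$. Its flow $y$ is defined by $\p_ty=u(t,y)$ and $y(0,X)=X$. Each map $y(t,\cdot)$ is a volume-preserving diffeomorphism of $\R^d$ that maps $\Omega$ onto itself. The next theorem concerns the images of an open set. Note that it requires a bound on $Du$ only inside the moving set.

\begin{thm}\label{thm:open}
Let $p>d$ and let $U\subset\Omega$ be open. Let $u_n$ be fields as above, with flows $y_n$, and put $U_n(t)=y_n(t,U)$. Assume that
\begin{equation}\label{bound}
\|u_n\|_{L^\infty(0,T;L^2(\Omega))}+\int_0^T\int_{U_n(t)}|Du_n|^p\diff x\diff t\le A.
\end{equation}
Then there is an open set $Q\subset\Omega_T$ such that, along a subsequence:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} every compact subset of $Q$ lies in $\{(t,x):x\in U_n(t)\}$ for all large $n$;
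\item\label{P2} $\one_{U_n(t)}\to\one_{Q(t)}$ in $L^1(\Omega)$ for every $t\in(0,T)$;
\item\label{P3} for $t\in(0,T)$ and $r\in(0,\frac12)$, with $C=C(d,p,T,\Omega,A)$,
$$
|Q(t)^{[r]}|\le\omega(r):=|U^{[\sqrt r]}|+C|\log r|^{-p}.
$$
\end{enumerate}
\end{thm}

\noindent We need two lemmas. The first controls the velocity at a boundary point of a ball by quantities inside the ball.

\begin{lem}\label{lem:ball}
Let $q>d$, $B=B_r(x)$, $v\in C^1(\overline B;\R^d)$ and $z\in\p B$. Put $m=\big(|B|^{-1}\int_B|Dv|^q\big)^{1/q}$. Then, with $C=C(d,q)$,
\begin{align}
|(v(z)-v(x))\cdot(z-x)|&\le Cr^2m,\label{ball1}\\
|v(z)|&\le Cr^{-d/2}\|v\|_{L^2(B)}+Crm.\label{ball2}
\end{align}
\end{lem}
\begin{proof}
By scaling we may take $r=1$. Lemma~\ref{lem:korn} gives a rigid field $w$ with $\|v-w\|_{L^\infty(B)}\le Cm$. Since $(w(z)-w(x))\cdot(z-x)=0$, we get \eqref{ball1}. Rigid fields form a finite-dimensional space, so
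$$
\|w\|_{L^\infty(B)}\le C\|w\|_{L^2(B)}\le C\|v\|_{L^2(B)}+Cm.
$$
This gives \eqref{ball2}.
\end{proof}

\begin{lem}\label{lem:dist}
In the setting of Theorem~\ref{thm:open}, let $\ell_n(t,x)=\dist(x,\R^d\setminus U_n(t))$. For all $t,t'\in[0,T]$, $x\in\R^d$ and $r\in(0,\frac12)$ we have
\begin{align}
|\{0<\ell_n(t,\cdot)<r\}|&\le\omega(r),\label{dist1}\\
|\ell_n(t,x)^{1+d/2}-\ell_n(t',x)^{1+d/2}|&\le C|t-t'|^{1-1/p}.\label{dist2}
\end{align}
\end{lem}
\begin{proof}
We drop the index $n$ and write $U(t)$ for $U_n(t)$.\\

\noindent\underline{Derivative of the distance.} Let $x(\cdot)$ be an absolutely continuous curve, and put
$$
a(t)=\ell(t,x(t))=\min_{Z\notin U}|x(t)-y(t,Z)|.
$$
All trajectories have speed at most $\|u(t)\|_\infty\in L^1(0,T)$, so $a$ is absolutely continuous. Let $t$ be a Lebesgue point of $u$, viewed as a function with values in $C_0(\R^d)$. Then every trajectory is differentiable at $t$, with derivative $u(t,y(t,Z))$.

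Suppose in addition that $a$ and $x$ are differentiable at $t$ and that $a(t)>0$. Choose a minimizing $Z$ and put $z=y(t,Z)$. The function $\tau\mapsto|x(\tau)-y(\tau,Z)|-a(\tau)$ is nonnegative and vanishes at $\tau=t$. Hence
\begin{equation}\label{deriv}
a'(t)=\frac{(x'(t)-u(t,z))\cdot(x(t)-z)}{a(t)}.
\end{equation}
Moreover, the ball $B_{a(t)}(x(t))$ is contained in $U(t)$, and $z$ lies on its boundary.\\

\noindent\underline{Proof of \eqref{dist1}.} Put $q=(d+p)/2$ and
$$
g(t,\cdot)=\Big(\mathcal M\big(|Du(t,\cdot)|^q\one_{U(t)}\big)\Big)^{1/q},\qquad\Phi(X)=\int_0^Tg(t,y(t,X))\diff t,
$$
where $\mathcal M$ is the Hardy--Littlewood maximal operator. The flow preserves volume and $p>q$. So Minkowski's inequality and Lemma~\ref{lem:stein} give
$$
\|\Phi\|_{L^p(\R^d)}\le\int_0^T\|g(t)\|_{L^p(\R^d)}\diff t\le C\int_0^T\|Du(t)\|_{L^p(U(t))}\diff t\le C.
$$
Take $x(t)=y(t,X)$ with $X\in U$. Then $a>0$ on $[0,T]$. By \eqref{deriv} and \eqref{ball1} we have $|a'(t)|\le C_0\,a(t)\,g(t,x(t))$ for a.e.\ $t$. Therefore
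$$
\ell(t,y(t,X))\ge\dist(X,\p U)\,e^{-C_0\Phi(X)}.
$$
If the left-hand side is smaller than $r$, then $X\in U^{[\sqrt r]}$ or $C_0\Phi(X)>\frac12|\log r|$. Chebyshev's inequality and the preservation of volume yield \eqref{dist1}.\\

\noindent\underline{Proof of \eqref{dist2}.} Take a constant curve $x(t)\equiv x$. At almost every time with $a(t)>0$ we use \eqref{deriv}, then \eqref{ball2} with $q=p$, and $a\le\operatorname{diam}\Omega$. This gives
$$
\big|(a^{1+d/2})'(t)\big|\le Ca(t)^{d/2}|u(t,z)|\le C\big(\|u(t)\|_{L^2(\Omega)}+\|Du(t)\|_{L^p(U(t))}\big).
$$
At almost every time with $a(t)=0$ the derivative vanishes. Now \eqref{dist2} follows from \eqref{bound} and H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
The functions $\ell_n$ vanish outside $\Omega$ and are $1$-Lipschitz in $x$. By \eqref{dist2} they are equicontinuous in $t$. Hence a subsequence converges uniformly on $[0,T]\times\R^d$ to a continuous function $\ell$. We set
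$$
Q=\{(t,x)\in\Omega_T:\ell(t,x)>0\}.
$$
Property \ref{P1} follows from the uniform convergence, and it implies $|Q(t)\setminus U_n(t)|\to0$. Fix $r\in(0,\frac12)$. For large $n$ we have $0<\ell_n(t,\cdot)<r$ on $U_n(t)\setminus Q(t)$, so $|U_n(t)\setminus Q(t)|\le\omega(r)$ by \eqref{dist1}. Since $\omega(r)\to0$ as $r\to0$, we obtain \ref{P2}.

Finally, $\ell(t,\cdot)$ is $1$-Lipschitz and vanishes outside $Q(t)$. Thus $0<\ell(t,\cdot)<r$ on $Q(t)^{[r]}$. At each point of this set the same inequalities hold for $\ell_n$ when $n$ is large. Fatou's lemma and \eqref{dist1} give \ref{P3}.
\end{proof}

\begin{rem}\label{rem:sharp}
Estimate \eqref{dist1} fails for $p<d$. Let $\gamma$ be a smooth path in $\Omega$ starting on $\p U$, and let $\psi\in C_c^\infty(B_1(0))$ equal $1$ near the origin. The field
$$
u_\eps=\frac1{d-1}\DIV\Big[\psi\Big(\frac{x-\gamma}{\eps}\Big)\big(\gamma'\otimes(x-\gamma)-(x-\gamma)\otimes\gamma'\big)\Big]
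$$
is divergence-free and has $\gamma$ as a trajectory. Yet $\|u_\eps(t)\|_{W^{1,p}}\le C\eps^{d/p-1}\to0$. With finitely many non-colliding paths one can thus make the interface $r$-dense in $\Omega$ at an arbitrarily small cost. The same scale of exponents governs the almost everywhere uniqueness of trajectories of Sobolev fields \cite{CC,BCD}. This limits the method, and says nothing against existence for smaller exponents.
\end{rem}

\section{Local energy equality}\label{sec:4}

\noindent In this section $s$ is the exponent of a fluid of type (T), $I\subset(0,T)$ is an interval, and $k>\frac d2+2$ is an integer that stays fixed for the rest of the paper. Put
$$
\lambda=\frac{dp}{dp+2p-2d}\in(0,1),\qquad\kappa=\lambda^{-1/2}>1.
$$
For a ball $B\subset\Omega$ let $q(t)=\inf_Bs(t,\cdot)$ and $r(t)=\sup_Bs(t,\cdot)$. We call $B$ \emph{small} if $r(t)\le\kappa q(t)$ for a.e.\ $t$. By \ref{T1}, all balls in $\Omega$ of sufficiently small radius are small.

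Let $\Lambda=(1-\Delta)^{-1}$ on $\R^d$. For $\psi\in C_c^\infty(B)$ and a vector field $v$ on $B$ we define
\begin{align*}
e_\psi(v)&=\frac14\int_{\R^d}\Lambda(\psi\curl v):(\psi\curl v)\diff x,\\
A_\psi v&=-\DIV\big(\psi\,\Lambda(\psi\curl v)\big),\qquad K_\psi v=D(A_\psi v)-\psi^2Dv.
\end{align*}
The quantity $e_\psi$ plays the role of a localized kinetic energy. It vanishes on gradients, so its evolution does not involve the pressure. We write $\nabla^kv\cdot\nabla^kw$ for the scalar product of the full tensors of derivatives of order $k$.

\begin{thm}\label{thm:lee}
Let $B$ be a small ball, $\varrho>0$ and $\theta\ge0$. Let $u\in L^\infty(I;L^2(B))$ be divergence-free with $Du\in L^{s(t,x)}(I\times B)$. If $\theta>0$, assume also that $u\in L^2(I;H^k(B))$. Let $G\in L^{s'(t,x)}(I\times B;\symm)$, and suppose that
\begin{equation}\label{local}
\int_{I\times B}-\varrho u\cdot\p_t\phi+G:D\phi+\theta\,\nabla^ku\cdot\nabla^k\phi-\varrho f\cdot\phi\diff x\diff t=0
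\end{equation}
for all divergence-free $\phi\in C_c^\infty(I\times B)$. Then for all $\psi\in C_c^\infty(B)$ and $\zeta\in C_c^1(I)$,
\begin{multline}\label{lee}
\int_{I\times B}\zeta\big(\psi^2\,G:Du+G:K_\psi u+\theta\,\nabla^ku\cdot\nabla^kA_\psi u\big)\diff x\diff t\\
=\varrho\int_I\zeta'\,e_\psi(u)\diff t+\varrho\int_{I\times B}\zeta\,f\cdot A_\psi u\diff x\diff t.
\end{multline}
\end{thm}

\noindent The proof rests on three lemmas. We fix $\psi$ and a ball $B'$ with $\supp\psi\subset B'\Subset B$.

\begin{lem}\label{lem:op}
The quadratic form $e_\psi$ is continuous on $L^2(B')$. The operator $A_\psi$ is bounded on $L^2(B')$ and on $H^k(B')$, and $A_\psi v$ is supported in $\supp\psi$. For smooth $v,w$,
\begin{equation}\label{polar}
\frac12\int_{\R^d}\Lambda(\psi\curl v):(\psi\curl w)\diff x=\int_{B'}A_\psi v\cdot w\diff x.
\end{equation}
If $\DIV v=0$ in $B'$, then
\begin{align}
\|A_\psi v-\psi^2v\|_{H^k}&\le C\|v\|_{H^{k-1}(B')},\label{opH}\\
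\|K_\psi v\|_{L^m}&\le C\|v\|_{L^m(B')}\qquad\text{uniformly in }m\in[p,\bar p].\label{opL}
\end{align}
\end{lem}
\begin{proof}
Put $N=v\otimes\nabla\psi-\nabla\psi\otimes v$, so that $\psi\curl v=\curl(\psi v)-N$. Thus $v\mapsto\psi\curl v$ maps $H^j(B')$ to $H^{j-1}(\R^d)$ for $j\ge0$, which gives the continuity statements. For a compactly supported skew matrix field $M$ we have
\begin{equation}\label{skew}
\int M:\curl w\diff x=-2\int\DIV M\cdot w\diff x.
\end{equation}
This proves \eqref{polar}.

Now let $\DIV v=0$, and put $M=\Lambda(\psi\curl v)=\curl\Lambda(\psi v)-\Lambda N$. Since $\DIV\curl=\Delta-\nabla\DIV$ and $\Delta\Lambda=\Lambda-1$,
$$
\DIV M=-\psi v+\Lambda(\psi v)-\nabla\Lambda(v\cdot\nabla\psi)-\DIV\Lambda N.
$$
As $A_\psi v=-\psi\DIV M-M\nabla\psi$, we obtain
$$
A_\psi v-\psi^2v=\psi\big(\nabla\Lambda(v\cdot\nabla\psi)+\DIV\Lambda N-\Lambda(\psi v)\big)-\big(\curl\Lambda(\psi v)-\Lambda N\big)\nabla\psi .
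$$
Each component is a finite sum of terms $a\,\p^\beta\Lambda(b\,v_j)$ with $|\beta|\le1$ and $a,b\in C_c^\infty(B')$. This gives \eqref{opH}. By Lemma~\ref{lem:stein}, it also gives $\|A_\psi v-\psi^2v\|_{W^{1,m}}\le C\|v\|_{L^m(B')}$. Since $|D(\psi^2v)-\psi^2Dv|\le C|v|$, estimate \eqref{opL} follows.
\end{proof}

\begin{lem}\label{lem:sup}
Let $B$ be small, $u\in L^\infty(I;L^2(B))$ and $Du\in L^{s(t,x)}(I\times B)$. Then
\begin{equation}\label{sup}
\|u\|_{L^p(I;W^{1,p}(B))}+\|u\|_{L^{p+2}(I\times B)}+\int_I\|u(t)\|_{L^\infty(B)}^{\kappa r(t)}\diff t\le C,
\end{equation}
where $C$ depends on $u$ only through upper bounds for the two given norms.
\end{lem}
\begin{proof}
The first bound follows from $s\ge p$ and Lemma~\ref{lem:korn}. The same lemma and $q(t)\ge p$ give
$$
\|u(t)\|_{L^\infty(B)}\le C\big(1+\|Du(t)\|_{L^{q(t)}(B)}\big)^\lambda.
$$
Since $\lambda\kappa r(t)\le\lambda\kappa^2q(t)=q(t)\le s(t,x)$ on $B$, we deduce
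$$
\|u(t)\|_{L^\infty(B)}^{\kappa r(t)}\le C\Big(1+\int_B|Du|^{s(t,x)}\diff x\Big).
$$
Integration in time gives the third bound. The second follows from it, because $\int_B|u|^{p+2}\diff x\le\|u\|_{L^\infty(B)}^p\|u\|_{L^2(B)}^2$.
\end{proof}

\noindent Let $\eta$ be an even, nonnegative mollifier supported in the unit ball of $\R^d$. We write $v^\eps=\eta_\eps*v$ for mollification in space. The next lemma is a weak form of the approximation theorem in \cite[Section~3]{BGSW}, and its proof follows that paper.

\begin{lem}\label{lem:moll}
For $u$ as in Lemma~\ref{lem:sup}, $(\psi^2Du^\eps)^\eps\rightharpoonup\psi^2Du$ weakly in $L^{s(t,x)}(I\times B)$ as $\eps\to0$.
\end{lem}
\begin{proof}
Put $w_\eps=(\psi^2Du^\eps)^\eps$, with $\eps$ so small that $w_\eps$ is supported in $B'$ and $2\eps<\dist(B',\p B)$. Clearly $w_\eps\to\psi^2Du$ in $L^1$. So it suffices to bound $w_\eps$ in $L^{s(t,x)}$.

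Since $u\in L^\infty(I;L^2(B))$, we have $|w_\eps|\le C\eps^{-d-1}$. Fix $t$ and $x\in B'$, and let $s_*$ be the infimum of $s(t,\cdot)$ over $B_{2\eps}(x)$. By \ref{T1}, $s(t,x)-s_*\le C/|\log\eps|$. Hence
$$
|w_\eps(t,x)|^{s(t,x)}\le C\big(1+|w_\eps(t,x)|^{s_*}\big).
$$
The probability density $\eta_\eps*\eta_\eps$ is supported in $B_{2\eps}(0)$, and $|w_\eps|\le C\,\eta_\eps*\eta_\eps*|Du|$. Jensen's inequality gives
\begin{align*}
|w_\eps(t,x)|^{s_*}&\le C\int(\eta_\eps*\eta_\eps)(x-z)\,|Du(t,z)|^{s_*}\diff z\\
&\le C\int(\eta_\eps*\eta_\eps)(x-z)\big(1+|Du(t,z)|^{s(t,z)}\big)\diff z.
\end{align*}
Integrating over $I\times B'$, we obtain the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lee}]
If $M\in C_c^\infty(I\times B)$ is skew, then $\DIV M$ is divergence-free. We use it in \eqref{local} and apply \eqref{skew}. The result is
$$
\varrho\,\p_t\curl u=\curl\big(\DIV G-\theta(-\Delta)^ku+\varrho f\big)\qquad\text{in }\mathcal D'(I\times B).
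$$
After mollification in space, the right-hand side belongs to $L^1(I;L^2(B'))$. Therefore $\psi\curl u^\eps\in W^{1,1}(I;L^2(\R^d))$, and $t\mapsto e_\psi(u^\eps(t))$ is absolutely continuous. By \eqref{polar},
$$
\varrho\frac{\diff}{\diff t}e_\psi(u^\eps)=\int_{B'}\big(\DIV G^\eps-\theta(-\Delta)^ku^\eps+\varrho f^\eps\big)\cdot A_\psi u^\eps\diff x.
$$
We multiply by $\zeta$ and integrate by parts in time and space. Since $G$ is symmetric, we get \eqref{lee} with $u^\eps,G^\eps,f^\eps$ in place of $u,G,f$. It remains to let $\eps\to0$.\\

\noindent\underline{Terms with $e_\psi$, $f$ and $\theta$.} For a.e.\ $t$ we have $u^\eps(t)\to u(t)$ in $L^2(B')$, with a bound uniform in $t$. Moreover $f^\eps\to f$ in $L^1(I;L^2(B'))$. If $\theta>0$, then also $u^\eps\to u$ in $L^2(I;H^k(B'))$. So these three terms converge by Lemma~\ref{lem:op}.\\

\noindent\underline{Term $\psi^2G:Du$.} By Lemma~\ref{lem:moll},
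$$
\int_{I\times B}\zeta\,\psi^2G^\eps:Du^\eps=\int_{I\times B}\zeta\,G:(\psi^2Du^\eps)^\eps\to\int_{I\times B}\zeta\,\psi^2G:Du.
$$

\noindent\underline{Term $G:K_\psi u$.} Since $r'(t)\le s'(t,x)$ on $B$, we have
\begin{equation}\label{Gr}
\int_I\|G(t)\|_{L^{r'(t)}(B)}^{r'(t)}\diff t\le\int_{I\times B}\big(1+|G|^{s'(t,x)}\big)\diff x\diff t.
\end{equation}
For a.e.\ $t$, $G^\eps(t)\to G(t)$ in $L^{r'(t)}(B')$. By \eqref{opL}, also $K_\psi u^\eps(t)\to K_\psi u(t)$ in $L^{r(t)}(B')$, and
$$
\Big|\int_{B'}G^\eps:K_\psi u^\eps\diff x\Big|\le C\|G(t)\|_{L^{r'(t)}(B)}\|u(t)\|_{L^\infty(B)}.
$$
The right-hand side is integrable over $I$ by Young's inequality, \eqref{Gr} and \eqref{sup}. Dominated convergence completes the proof.
\end{proof}

\section{The approximating problem}\label{sec:5}

\noindent We add the term $\theta(-\Delta)^ku$ to the momentum equation. It is a local operator, and it makes the flow regular, because $X_k\subset C^2(\R^d)$. The interface and the capillary force are not regularized.

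Let $u\in L^2(0,T;X_k)$ have flow $y$. Let $\Sigma\subset\p\Omega_0^+$ be the reduced boundary of $\Omega_0^+$ in $\Omega$, with outer normal $n_0$. Put $m(t,X)=(\nabla y(t,X))^{-\intercal}n_0(X)$ for $X\in\Sigma$, and define
\begin{equation}\label{chiV}
\chi(t,\cdot)=\one_{y(t,\Omega_0^+)},\qquad\int g\diff V_t=\int_\Sigma g\Big(y(t,X),\frac{m}{|m|}\Big)|m|\diff\mathcal H^{d-1}(X).
\end{equation}
We call $(\chi,V)$ the pair \emph{transported by $u$}. It satisfies \ref{D2}. It also satisfies \ref{D4} for every $t$. To see this, apply the Gauss--Green formula on $\Omega_0^+$ to the field $(\nabla y)^{-1}\phi(y)$, whose divergence is $(\DIV\phi)(y)$ by Piola's identity. In particular, $|\nabla\chi(t)|(\Omega)\le\|V_t\|$. Finally, $\p_tm=-\nabla u(t,y)^{\intercal}m$ and $\DIV u=0$, so
\begin{equation}\label{area}
\frac{\diff}{\diff t}\|V_t\|=\delta V_t(u(t)),\qquad\|V_0\|=|\nabla\chi_0|(\Omega).
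\end{equation}

\begin{thm}\label{thm:approx}
For every $\theta\in(0,1)$ there is $u\in L^\infty(0,T;X_0)\cap L^2(0,T;X_k)$ such that, with $(\chi,V)$ transported by $u$:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} identity \eqref{mom} holds with $\theta\int_{\Omega_T}\nabla^ku\cdot\nabla^k\phi$ added to its left-hand side;
\item\label{A2} inequality \eqref{energy} holds with $\theta\int_{\Omega_t}|\nabla^ku|^2$ added to its left-hand side.
\end{enumerate}
\end{thm}

\noindent Fix linearly independent fields $\phi_1,\phi_2,\ldots\in\mathcal V$ whose span is dense in $X_k$. The following statement serves both for the Galerkin limit and for the limit $\theta\to0$.

\begin{thm}\label{thm:comp}
Let $\theta_n\in(0,1)$ and $u_n\in L^\infty(0,T;X_0)\cap L^2(0,T;X_k)$. Let $(\chi_n,V_n)$ be transported by $u_n$, with density $\rho_n$, and put $S_n=S(\chi_n,Du_n)$. Assume that \ref{A2} holds with $\theta=\theta_n$. Assume also that the identity in \ref{A1} holds for $\phi=\zeta(t)\phi_j(x)$, for all $j\le n$ and $\zeta\in C_c^\infty([0,T))$. Then the following quantities are bounded by a constant that depends only on the data:
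\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $\|u_n\|_{L^\infty(0,T;X_0)}$, $\|u_n\|_{L^2(0,T;X_1)}$ and $\sup_t\|V_{n,t}\|$;
\item\label{B2} $\int_{\Omega_T}|Du_n|^{s_{\chi_n}}+|S_n|^{s'_{\chi_n}}\diff x\diff t$ and $\|S_n\|_{L^{\bar p'}(\Omega_T)}$;
\item\label{B3} $\theta_n\int_{\Omega_T}|\nabla^ku_n|^2\diff x\diff t$.
\end{enumerate}
Moreover, along a subsequence, $\chi_n\to\chi$ in $C([0,T];L^1(\Omega))$ and $u_n\to u$ in $L^2(\Omega_T)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
We insert \ref{T2} into \ref{A2} and use
$$
\Big|\int_\Omega\rho_nf\cdot u_n\diff x\Big|\le C\|f\|_{L^2(\Omega)}\Big(1+\int_\Omega\rho_n|u_n|^2\diff x\Big).
$$
Gr\"onwall's lemma gives \ref{B1}--\ref{B3}. Here we used that $2\le s_{\chi_n}\le\bar p$, that $\|\nabla v\|_{L^2}=\sqrt2\|Dv\|_{L^2}$ on $X_1$, and that $\|V_{n,t}\|$ is continuous in $t$.

The functions $\chi_n(t)$ are bounded in $BV(\Omega)$ and take values in $\{0,1\}$. So they lie in a compact subset of $L^2(\Omega)$. By \ref{D2} and \ref{B1} they are uniformly Lipschitz in time with values in $H^{-1}(\Omega)$. The Arzel\`a--Ascoli theorem yields a subsequence with $\chi_n\to\chi$ in $C([0,T];L^2(\Omega))$. We may also assume that $u_n\rightharpoonup u$ in $L^2(0,T;X_1)$. Then $\rho_nu_n\rightharpoonup\rho u$ in $L^2(\Omega_T)$.

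For the strong convergence of $u_n$ we argue as in \cite[Chapter~2]{Lions}. For $n\ge j$,
\begin{multline*}
\frac{\diff}{\diff t}\int_\Omega\rho_nu_n\cdot\phi_j\diff x=-\sigma\,\delta V_{n,t}(\phi_j)\\
+\int_\Omega(\rho_nu_n\otimes u_n-S_n):D\phi_j-\theta_n\nabla^ku_n\cdot\nabla^k\phi_j+\rho_nf\cdot\phi_j\diff x.
\end{multline*}
By \ref{B1}--\ref{B3}, the right-hand side is uniformly integrable on $(0,T)$. Hence $\int_\Omega\rho_nu_n\cdot\phi_j\diff x\to\int_\Omega\rho u\cdot\phi_j\diff x$ in $L^\infty(0,T)$ for each $j$. The span of the $\phi_j$ is dense in $X_0$, and the embedding $X_1\subset X_0$ is compact. Together with \ref{B1}, this shows that $\rho_nu_n\to\rho u$ in $L^\infty(0,T;X_1^*)$. Pairing with $u_n$, we find $\int_{\Omega_T}\rho_n|u_n|^2\to\int_{\Omega_T}\rho|u|^2$. Consequently $\int_{\Omega_T}\rho_n|u_n-u|^2\to0$, and $\rho_n\ge\min\rho_\pm>0$ gives the claim.
\end{proof}

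\begin{proof}[Proof of Theorem~\ref{thm:approx}]
We look for $u_n=\sum_{j\le n}c_j(t)\phi_j$ such that, with $(\chi_n,V_n)$ transported by $u_n$ and for all $j\le n$,
\begin{multline}\label{galerkin}
\int_\Omega\rho_n\big(\p_tu_n+(\nabla u_n)u_n-f\big)\cdot\phi_j+S(\chi_n,Du_n):D\phi_j\diff x\\
+\theta\int_\Omega\nabla^ku_n\cdot\nabla^k\phi_j\diff x+\sigma\,\delta V_{n,t}(\phi_j)=0.
\end{multline}
The initial value $u_n(0)$ is the orthogonal projection of $u_0$ in $L^2(\rho_0\diff x)$.

The system has the form $\mathsf M[c](t)\,c'(t)=\mathsf F[c](t)$, where $\mathsf M$ and $\mathsf F$ depend only on $c|_{[0,t]}$. The matrix $\mathsf M=(\int_\Omega\rho_n\phi_j\cdot\phi_l)_{j,l}$ is uniformly positive definite. The flow depends continuously in $C^1$ on $c\in C([0,T];\R^n)$. So, by \eqref{chiV} and \eqref{growth}, $\mathsf M[c](t)$ and $\mathsf F[c](t)$ are continuous in $c$ for a.e.\ $t$. For $c$ in a bounded set, $\mathsf F[c]$ is dominated by one integrable function. Schauder's theorem gives a local solution, which can be continued as long as $c$ stays bounded.

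Multiply \eqref{galerkin} by $c_j$ and sum over $j$. Using $\p_t\rho_n+\DIV(\rho_nu_n)=0$ and \eqref{area}, we get
\begin{multline*}
\frac{\diff}{\diff t}\Big(\frac12\int_\Omega\rho_n|u_n|^2\diff x+\sigma\|V_{n,t}\|\Big)+\int_\Omega S(\chi_n,Du_n):Du_n+\theta|\nabla^ku_n|^2\diff x\\
=\int_\Omega\rho_nf\cdot u_n\diff x.
\end{multline*}
Thus $c$ stays bounded, the solution exists on $[0,T]$, and Theorem~\ref{thm:comp} applies with $\theta_n=\theta$.

Along a subsequence, $u_n\to u$ in $L^2(\Omega_T)$, and $u_n$ is bounded in $L^2(0,T;X_k)$. Since $k>\frac d2+2$, interpolation gives $u_n\to u$ in $L^2(0,T;C^2(\R^d))$. Hence the flows converge in $C^1$, uniformly in time. The limit $\chi$ is therefore given by \eqref{chiV}, and $V_{n,t}\to V_t$ weakly$^*$, together with the masses, where $V$ is given by \eqref{chiV} too. For a further subsequence, $S(\chi_n,Du_n)\to S(\chi,Du)$ almost everywhere, and by \ref{B2} also weakly in $L^{\bar p'}(\Omega_T)$.

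We can now pass to the limit and obtain \ref{A1} for $\phi=\zeta(t)\phi_j(x)$. Linear combinations of such functions approximate every admissible test function in $C^1([0,T];X_k)$, so \ref{A1} holds in general. Finally, \ref{A2} follows from weak lower semicontinuity and from Fatou's lemma, applied to $S(\chi_n,Du_n):Du_n+h/c\ge0$.
\end{proof}

\section{Proof of the main theorem by the monotonicity method}\label{sec:6}

\begin{proof}[Proof of Theorem~\ref{thm:main}] We proceed in six steps.\\

\noindent\underline{Step 1: Compactness.} Let $\theta_n\to0$. Let $(u_n,\chi_n,V_n)$ be given by Theorem~\ref{thm:approx}, with flows $y_n$. By Theorem~\ref{thm:comp} we may assume that:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $\chi_n\to\chi$ in $C([0,T];L^1(\Omega))$ and a.e.\ in $\Omega_T$;
\item\label{C2} $u_n\to u$ in $L^2(\Omega_T)$, weakly in $L^2(0,T;X_1)$ and weakly$^*$ in $L^\infty(0,T;X_0)$;
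\item\label{C3} $V_n\to V$ weakly$^*$ in the dual of $L^1(0,T;C_0(\Omega\times\Sp))$;
\item\label{C4} $\chi_n^iS_i(Du_n)\rightharpoonup\alpha_i$ weakly in $L^{\bar p'}(\Omega_T)$ for $i=\pm$.
\end{enumerate}
The limit satisfies \ref{D2}, \ref{D4} and all of \ref{D1}, except possibly for the integrability of $|Du|^{s_\chi}$. By \ref{B3}, $\theta_n\nabla^ku_n\to0$ in $L^2(\Omega_T)$. Hence \eqref{mom} holds with $\alpha_++\alpha_-$ in place of $S(\chi,Du)$. By \ref{C1}, $\alpha_i=\chi^i\alpha_i$. Our goal is to show that
\begin{equation}\label{goal}
\alpha_i=\chi^iS_i(Du)\qquad\text{a.e.\ in }\Omega_T,\quad i=\pm.
\end{equation}

If the fluid $i$ is of type (N), then $\chi_n^iDu_n\rightharpoonup\chi^iDu$ in $L^2(\Omega_T)$, and \eqref{goal} follows. In Steps 2--5 the fluid $i$ is of type (T), and we write $s=s_i$ and $\alpha=\alpha_i$.\\

\noindent\underline{Step 2: The phase is open.} Up to a null set, $\chi^i_n(t,\cdot)$ is the indicator function of $y_n(t,\Omega_0^i)$. By \ref{B1}, \ref{B2} and $s\ge p$, Theorem~\ref{thm:open} applies with $U=\Omega_0^i$. We pass to the subsequence it provides and call the resulting open set $Q_i$. Properties \ref{I1} and \ref{I3} follow from \ref{P2}, \ref{C1} and \ref{P3}.

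The measure $V_{n,t}$ is carried by $y_n(t,\p\Omega_0^+)\times\Sp$, and $y_n(t,\p\Omega_0^+)$ does not meet $y_n(t,\Omega_0^i)$. Let $Z\subset Q_i$ be compact. By \ref{P1}, for large $n$,
\begin{equation}\label{free}
\chi_n^i=1\ \text{ on }Z,\qquad V_{n,t}(Z(t)\times\Sp)=0\ \text{ for all }t.
\end{equation}
Together with \ref{C3}, this gives \ref{I2}. By \ref{B2} and Lemma~\ref{lem:var}, it also gives
\begin{equation}\label{weak}
Du_n\rightharpoonup Du\ \text{ in }L^{s(t,x)}(Z),\qquad S_i(Du_n)\rightharpoonup\alpha\ \text{ in }L^{s'(t,x)}(Z).
\end{equation}
By lower semicontinuity, $\int_Z|Du|^s$ is bounded independently of $Z$. Thus $|Du|^s\in L^1(Q_i)$, and \ref{D1} is complete.\\

\noindent\underline{Step 3: Local energy equalities.} Fix a cylinder $I\times B$ with $B$ small and with closure contained in $Q_i$. Such cylinders cover $Q_i$. By Lemma~\ref{lem:sup}, for large $n$ the fields $u_n$ and $u$ satisfy \eqref{sup} with a common constant. Since $p>2$, we have $2p'<p+2$. So \ref{C2} and interpolation give
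\begin{equation}\label{conv}
u_n\otimes u_n\to u\otimes u\qquad\text{in }L^{p'}(I\times B).
\end{equation}
Put
$$
G_n=S_i(Du_n)-\rho_i\,u_n\otimes u_n,\qquad G=\alpha-\rho_i\,u\otimes u.
$$
As $s'\le p'$, we have $G_n\rightharpoonup G$ in $L^{s'(t,x)}(I\times B)$.

By \eqref{free}, for large $n$ the density on $I\times B$ equals $\rho_i$ and the capillary term is absent there. Hence $(u_n,G_n)$ satisfies \eqref{local} with $\varrho=\rho_i$ and $\theta=\theta_n$. Letting $n\to\infty$, we see that $(u,G)$ satisfies \eqref{local} with $\varrho=\rho_i$ and $\theta=0$. Theorem~\ref{thm:lee} now gives \eqref{lee} for both pairs. We fix $\psi\in C_c^\infty(B)$ and a nonnegative $\zeta\in C^1_c(I)$, and compare the two equalities.\\

\noindent\underline{Step 4: Limits of the lower-order terms.} By \ref{C2} and Lemma~\ref{lem:op}, the right-hand side of \eqref{lee} for $u_n$ converges to the one for $u$.

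Next we treat the regularizing term. By Leibniz's rule and \eqref{opH},
$$
\|\nabla^kA_\psi u_n-\psi^2\nabla^ku_n\|_{L^2}\le C\|u_n\|_{H^{k-1}}\le C\|\nabla^ku_n\|_{L^2}^{1-1/k}\|u_n\|_{L^2}^{1/k}.
$$
The last inequality is interpolation combined with Poincar\'e's inequality in $X_k$. We drop the nonnegative term $\zeta\psi^2|\nabla^ku_n|^2$ and use \ref{B1} and \ref{B3}. This gives
$$
\theta_n\int_{I\times B}\zeta\,\nabla^ku_n\cdot\nabla^kA_\psi u_n\ge-C\theta_n\int_0^T\|\nabla^ku_n\|_{L^2}^{2-1/k}\diff t\ge-C\theta_n^{1/(2k)}\to0.
$$

It remains to show that
\begin{equation}\label{Kterm}
\int_{I\times B}\zeta\,G_n:K_\psi u_n\diff x\diff t\to\int_{I\times B}\zeta\,G:K_\psi u\diff x\diff t.
\end{equation}
By \eqref{opL}, \eqref{sup} and $s(t,x)\le r(t)$, we have $K_\psi u\in L^{s(t,x)}(I\times B)$. So $\int\zeta\,G_n:K_\psi u\to\int\zeta\,G:K_\psi u$. Put $b_n(t)=\|u_n(t)-u(t)\|_{L^\infty(B)}$. By Lemma~\ref{lem:korn},
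$$
b_n\le C\|u_n-u\|_{L^2(B)}^{1-\lambda}\|u_n-u\|_{W^{1,p}(B)}^\lambda.
$$
Hence $b_n\to0$ in $L^1(I)$, by \ref{C2} and \eqref{sup}. The functions $b_n(t)^{r(t)}$ therefore tend to zero in measure. They are bounded in $L^\kappa(I)$ by \eqref{sup}, so they tend to zero in $L^1(I)$. For every $\gamma>0$, estimate \eqref{opL} and Young's inequality give
$$
\int_{I\times B}|G_n:K_\psi(u_n-u)|\le\gamma\int_I\|G_n(t)\|_{L^{r'(t)}(B)}^{r'(t)}\diff t+C_\gamma\int_Ib_n(t)^{r(t)}\diff t.
$$
The first integral on the right is bounded, by \eqref{Gr}. We let $n\to\infty$ and then $\gamma\to0$, and obtain \eqref{Kterm}.

The comparison of the two energy equalities now yields
$$
\limsup_{n\to\infty}\int_{I\times B}\zeta\psi^2\,G_n:Du_n\le\int_{I\times B}\zeta\psi^2\,G:Du.
$$
The convective parts converge, by \eqref{conv} and the weak convergence of $Du_n$ in $L^p(I\times B)$. Thus
\begin{equation}\label{limsup}
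\limsup_{n\to\infty}\int_{I\times B}\zeta\psi^2\,S_i(Du_n):Du_n\diff x\diff t\le\int_{I\times B}\zeta\psi^2\,\alpha:Du\diff x\diff t.
\end{equation}

\noindent\underline{Step 5: Identification of the stress.} Let $\beta\in L^\infty(I\times B;\symm)$ and $\gamma\in(0,1)$, and put $\xi=Du-\gamma\beta$. Then $S_i(\xi)\in L^{s'(t,x)}(I\times B)$ by \eqref{growth}. By \ref{T3},
$$
\int_{I\times B}\zeta\psi^2\big(S_i(Du_n)-S_i(\xi)\big):(Du_n-\xi)\diff x\diff t\ge0.
$$
We let $n\to\infty$, using \eqref{weak} and \eqref{limsup}, and divide by $\gamma$. This gives
$$
\int_{I\times B}\zeta\psi^2\big(\alpha-S_i(Du-\gamma\beta)\big):\beta\diff x\diff t\ge0.
$$
By \eqref{growth} and dominated convergence we may let $\gamma\to0$. Since $\beta$, $\zeta$ and $\psi$ are arbitrary, $\alpha=S_i(Du)$ a.e.\ in $I\times B$, and hence a.e.\ in $Q_i$. In view of \ref{I1} and $\alpha=\chi^i\alpha$, this is \eqref{goal}. So \ref{D3} holds.\\

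\noindent\underline{Step 6: Energy inequality.} We claim that for every $t\in(0,T)$ and $i=\pm$,
\begin{equation}\label{lsc}
\liminf_{n\to\infty}\int_{\Omega_t}\chi_n^iS_i(Du_n):Du_n\diff x\diff\tau\ge\int_{\Omega_t}\chi^iS_i(Du):Du\diff x\diff\tau.
\end{equation}
For type (N) this follows from $\chi_n^iDu_n\rightharpoonup\chi^iDu$ in $L^2(\Omega_T)$. For type (T), let $Z\subset Q_i\cap\Omega_t$ be compact. By \ref{T3},
$$
S_i(Du_n):Du_n\ge S_i(Du_n):Du+S_i(Du):(Du_n-Du).
$$
Together with \eqref{weak} and Step 5, this gives
$$
\liminf_{n\to\infty}\int_ZS_i(Du_n):Du_n\ge\int_ZS_i(Du):Du.
$$
The functions $\chi_n^i(S_i(Du_n):Du_n+h/c)$ are nonnegative, and $\chi_n^ih\to\chi^ih$ in $L^1(\Omega_T)$. Exhausting $Q_i\cap\Omega_t$ by compact sets and using \eqref{free} and \ref{I1}, we obtain \eqref{lsc}.

Now multiply \ref{A2} by a nonnegative $\zeta\in C_c(0,T)$, integrate in time and drop the term with $\theta_n$. The kinetic energy and the work of $f$ converge by \ref{C1} and \ref{C2}. The term $\int_0^T\zeta\|V_{n,t}\|\diff t$ is lower semicontinuous under \ref{C3}. For the dissipation we use \eqref{lsc} and Fatou's lemma in $t$. As $\zeta$ is arbitrary, \ref{D5} follows.
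\end{proof}

\appendix

\section{Useful results}

\begin{lem}[{\cite[Chapter 3]{DHHR}}]\label{lem:var}
Let $Z\subset\R^{d+1}$ be bounded and measurable, and let $s$ be measurable on $Z$ with $1<\inf s\le\sup s<\infty$. The space $L^{s(t,x)}(Z)$ of functions $v$ with $\int_Z|v|^s<\infty$, endowed with the Luxemburg norm, is a reflexive Banach space with dual $L^{s'(t,x)}(Z)$. A set is bounded in it if and only if the integrals $\int_Z|v|^s$ are bounded on that set. In particular, a bounded sequence that converges weakly in $L^1(Z)$ converges weakly in $L^{s(t,x)}(Z)$.
\end{lem}

\begin{lem}[Korn, Morrey, Gagliardo--Nirenberg; see \cite{DRS,Nir}]\label{lem:korn}
Let $B\subset\R^d$ be a ball, $d<q<\infty$ and $v\in L^2(B;\R^d)$ with $Dv\in L^q(B)$. Then $v\in W^{1,q}(B)$, and there is a rigid field $w(x)=a+Wx$, with $W$ skew, such that
$$
\|v-w\|_{L^\infty(B)}\le C\|v-w\|_{W^{1,q}(B)}\le C\|Dv\|_{L^q(B)}.
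$$
Moreover, with $\lambda=\frac{dq}{dq+2q-2d}$,
\begin{align*}
\|v\|_{W^{1,q}(B)}&\le C\big(\|Dv\|_{L^q(B)}+\|v\|_{L^2(B)}\big),\\
\|v\|_{L^\infty(B)}&\le C\|v\|_{L^2(B)}^{1-\lambda}\|v\|_{W^{1,q}(B)}^{\lambda}.
\end{align*}
The constants depend only on $d$, $q$ and the radius of $B$.
\end{lem}

\begin{lem}[{\cite[Chapters I and IV]{Stein}}]\label{lem:stein}
The Hardy--Littlewood maximal operator and the operators $\p^\beta(1-\Delta)^{-1}$, $|\beta|\le2$, are bounded on $L^m(\R^d)$ for $1<m<\infty$. The bounds are uniform for $m$ in compact subsets of $(1,\infty)$.
\end{lem}

\end{document}
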